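# Peaks, troughs and greybody crossings of charged black holes in loop quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged black holes (BHs) of loop quantum gravity (LQG) have the same horizon and shadow as their Reissner-Nordström (RN) counterparts, so wave effects are needed to tell them apart. A recent numerical study of massless scalar waves found, for sample parameters, that raising the quantum parameter $b_0$ heightens the peaks and deepens the troughs of the absorption cross section (ACS). In this work, we prove this for all admissible parameters and all but finitely many oscillations. The proof rests on a high-frequency expansion of the ACS that holds to all orders and can be differentiated term by term. We compute it explicitly through order $\omega^{-2}$. We also show that the best RN mimic of an LQG BH has a different charge-to-mass ratio, that in the neutral case it exists only for $b_0<2$, and that it always fails at order $\omega^{-2}$. Finally, we prove that the reflection probability of each multipole decays as $\exp[-4\pi M(3-b_0^{-2})\omega]$, whatever the charge, and that greybody factors with different $b_0$ cross for every $l\geq1$.

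## I. Introduction

Effective models of loop quantum gravity (LQG) replace the singularity of a black hole (BH) by a bounce. We consider the charged solution of Borges *et al.* [1], which is based on the polymerization scheme of Alonso-Bardaji, Brizuela and Vera [2]. It depends on a mass $M$, a charge $Q$ and a quantum parameter $b_0\geq1$, and reduces to the Reissner-Nordström (RN) BH at $b_0=1$.

De Paula, Bezerra and Leite [3] computed numerically the absorption cross section (ACS) and the greybody factors (GBFs) of massless scalar waves on this background. For selected values $b_0\leq3$, they observed that a larger $b_0$ gives higher peaks and deeper troughs, and that the ACS decreases with the charge. They also saw GBFs with $l\geq1$ change their ordering with frequency, and they compared the ACS with that of the RN BH of equal $Q/M$. The neutral case was studied numerically in Ref. [4], and its low-frequency $s$ wave analytically in Ref. [5].

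The oscillations of the ACS are usually described by the sinc approximation [6,7]. Décanini, Folacci and Raffaelli [8] used Regge poles to find corrections to it for metrics with $g_{tt}g_{rr}=-1$ (see also Ref. [9]). Giataganas, Kehagias and Riotto [10] recently summed all harmonics of the order-$\omega^{-1}$ term. These derivations use formal WKB expansions near the top of the barrier. They do not control derivatives of the remainder, which is what one needs to follow a peak as a parameter varies. At fixed $l$, the reflection by classical BHs is known to be exponentially small and governed by the singularity [11–13].

Here, we turn the observations of Ref. [3] into theorems in the high- and low-frequency regimes, and we obtain several laws that the numerical curves do not reveal. Our main result is an all-orders, differentiable expansion of the ACS (Theorem 2). Its order-$\omega^{-1}$ term is that of Ref. [10]. The error control, the order-$\omega^{-2}$ term for $b_0>1$ and their consequences (Theorems 3 and 4) are, to our knowledge, new. So are the LQG tails and the crossing statement of Theorem 1.

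The paper is organized as follows. The spacetime is described in Sec. II and its photon sphere in Sec. III. The scattering problem is set up in Sec. IV. The results are proved in Sec. V, and Sec. VI summarizes them together with their limitations. We set $G=c=\hbar=1$.

## II. Loop quantum gravity black holes

In this section, we collect the properties of the geometry that we need. The line element of Refs. [1,3] can be written as

$$ds^2=-f\,dt^2+\frac{dr^2}{fW}+r^2d\Omega^2,\tag{1}$$

$$f=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad W=1-\lambda+\lambda f,\qquad \lambda\equiv1-b_0^{-2}.\tag{2}$$

Here $W$ is the factor denoted $1-r_0g(r)/M$ in Ref. [3]. We factorize

$$\Delta\equiv r^2f=(r-r_+)(r-r_-),\qquad r^2W=(r-r_0)(r-r_0').$$

For $\lambda>0$, the bounce radius $r_0$ is real when $Q^2\leq\lambda M^2$. Then $r_-<r_0'\leq r_0<r_+$, except that $r_-=r_0'=0$ if $Q=0$.

We call a BH *admissible* if it is an LQG BH ($0<\lambda<1$, $Q^2\leq\lambda M^2$) or a nonextremal RN BH ($\lambda=0$, $|Q|<M$). As in the numerical part of Ref. [3], the three parameters are varied independently.

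The tortoise coordinate $x$ is defined by $dx/dr=1/(f\sqrt W)$. Its behavior at the two ends is governed by the surface gravity $\kappa$ and a length $m$:

$$\kappa=\frac{r_+-r_-}{2b_0r_+^2},\qquad m\equiv M(2+\lambda).\tag{3}$$

Near the horizon, $r-r_+$ is an analytic function of $e^{2\kappa x}$ with a simple zero. At infinity, $x=r+m\ln r+\text{const}+O(1/r)$. Notice that $1/2\kappa\geq2Mb_0\geq m$, and that $1/2\kappa=m$ only for the Schwarzschild BH.

## III. Geodesic analysis

In this section, we expand the geometry about the photon sphere. Outside the horizon, $U\equiv f/r^2$ has a single critical point $r_c$, which is a nondegenerate maximum. The critical impact parameter $b_c=U(r_c)^{-1/2}$ and the geometric cross section $\sigma_{\rm gcs}=\pi b_c^2$ do not depend on $\lambda$. Since $\partial U/\partial Q^2>0$, we have $\partial b_c/\partial Q^2<0$.

Let $\chi\equiv Q^2/r_c^2\in[0,1/4)$, so that $M/r_c=(1+2\chi)/3$. We use the abbreviations

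$$\eta=1-2\chi,\quad f_c=\frac{1-\chi}{3},\quad W_c=1-\frac{\lambda(2+\chi)}{3},\quad h_1=\frac{2(1-4\chi)}{3\eta},\quad h_2=\frac{\lambda f_c}{W_c}.\tag{4}$$

In terms of $X=r_c/r-1$, one has exactly

$$b_c^2U=1-\frac{\eta}{f_c}\Big(X^2+h_1X^3-\frac{\chi}{\eta}X^4\Big),\qquad \frac{W}{W_c}=1-2h_2X+\frac{h_2\chi}{f_c}X^2 .$$

Define $z$ by $dz=\sqrt U\,dx$, with $z=0$ at $r_c$. Then $(dX/dz)^2=f_cW\,b_c^2U$, whose solution is

$$X=\bar z-\frac{h_2}{2}\bar z^2+\frac{h_2\chi-\eta}{6f_c}\bar z^3+\dots,\qquad \bar z=-\sqrt{f_cW_c}\,z .$$

Substituting this series, we obtain

$$Y\equiv\frac{1}{b_c^2U}=1+\beta^2\left(z^2+g_3z^3+g_4z^4+\dots\right),\qquad \beta^2=\eta W_c,\tag{5}$$

$$g_3^2=f_cW_c(h_1-h_2)^2,\qquad g_4=f_cW_c\Big(\frac{h_2^2}{4}-\frac{3h_1h_2}{2}-\frac{\chi}{\eta}\Big)+\frac{\lambda\chi f_c+2\beta^2}{3}.\tag{6}$$

The number $\beta$ equals $b_c\Lambda$, where $\Lambda$ is the Lyapunov exponent of the circular orbit. It satisfies $\partial_\lambda\beta<0$.

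## IV. Wave equation

In this section, we set up the scattering problem and fix our conventions for estimates.

### A. Scalar wave

A mode $r^{-1}\Psi(x)P_l(\cos\theta)e^{-i\omega t}$ of the massless scalar field obeys

$$\Psi_{xx}+(\omega^2-V)\Psi=0,\qquad V=l(l+1)U+\frac{r_{xx}}{r}\equiv\ell^2U+V_1,\tag{7}$$

where $\ell\equiv l+1/2$. We also write

$$w\equiv\omega b_c,\qquad s\equiv\ell/w,$$

and we place the photon sphere at $x=0$.

The function $r(x)$ is analytic in a strip around the real axis. The asymptotic forms of Sec. II hold in this strip and may be differentiated. Thus $U$ behaves as a multiple of $e^{2\kappa x}$ at one end and as $x^{-2}$ at the other. At both ends, $V_1=O(U)$ and $\partial_xV_1=O(U_x)$. It follows that $V$ is positive and has a single critical point once $\ell$ exceeds some $\ell_0$. Moreover, every derivative of $V$ with respect to $(M,Q^2,\lambda)$ at fixed $x$ has $L^1$ norm $O(\ell^2)$.

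In the coordinate $z$, the function $\psi=U^{1/4}\Psi$ satisfies

$$\psi_{zz}+\Big[w^2(Y-s^2)+\tfrac14-\Theta\Big]\psi=0,\tag{8}$$

$$\Theta=\Delta^{-1/4}\partial_z^2\Delta^{1/4}=W\Big(\frac12-\frac{\Delta_r^2}{16\Delta}\Big)+\frac{\Delta_rW_r}{8}.$$

At the photon sphere, $\Theta_c=W_c(\tfrac12-f_c)+\lambda f_c^2$. Two combinations will recur:

$$a_2\equiv\frac32g_4-\frac{15}{8}g_3^2,\qquad a_0\equiv\frac14-\Theta_c-\frac{g_3^2+a_2}{4}.\tag{9}$$

### B. ACS and GBF

Let $u$ and $v$ be the solutions of Eq. (7) that behave as $e^{i\omega x}$ for $x\to+\infty$ and $x\to-\infty$, respectively. Write $u=\mathcal Av+\mathcal B\bar v$, so that $|\mathcal A|^2-|\mathcal B|^2=1$. The GBF and the ACS are

$$\Gamma_l=\frac1{|\mathcal A|^2}=\frac{1}{1+|\mathcal B|^2},\qquad \frac{\sigma}{\sigma_{\rm gcs}}=\frac{1}{w^2}\sum_{l=0}^\infty2\ell\,\Gamma_l .\tag{10}$$

By scaling, both depend on the frequency and the BH only through $(w,\chi,\lambda)$.

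Except in Theorem 1, all estimates are uniform on compact subsets of $\{M>0,\ Q^2<M^2,\ 0\leq\lambda<1\}$. Their proofs also apply to slightly negative $Q^2$ and $\lambda$, so derivatives at zero cause no difficulty. In particular, the estimates are uniform over all LQG BHs of unit mass with $b_0$ below any given bound. The symbols $c$ and $C$ denote positive constants.

## V. Main results

In this section, we first derive uniform estimates for the GBFs. We then apply them to individual multipoles, to the absorption spectrum and to mimic setups.

### A. Analytical approach

The first lemma uses the phase-integral method [14]. Rigorous barrier-top formulas of this kind go back to Ramond [15], and the coefficients in Eq. (12) are of the type computed by Iyer and Will [16]. We include a proof because we need uniformity in $l$ and in the BH parameters.

**Lemma 1.** *There is $\varepsilon>0$ such that the following holds as $w\to\infty$. If $s\leq1-\varepsilon$, then $1-\Gamma_l$ is smaller than any power of $1/w$. If $|s-1|\leq\varepsilon$, then*

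$$\Gamma_l=\frac{1}{1+e^{2\pi\mathcal N}},\qquad \mathcal N\sim\sum_{j\geq0}w^{1-2j}N_j(s),\tag{11}$$

*where the $N_j$ are analytic in $s$ and smooth in the parameters. In particular,*

$$\mathcal N=\frac{\ell^2-w^2-a_0}{2\beta w}-\frac{a_2(\ell^2-w^2)^2}{8\beta^3w^3}+O\Big(\frac{(1+|\ell-w|)^3}{w^2}\Big).\tag{12}$$

*Proof.* Put $q=1-s^2b_c^2U$ and $k=\sqrt q$. The equation

$$p^2=\omega^2q-V_1+p^{1/2}(p^{-1/2})_{xx}$$

has a unique formal solution $p=\omega k+\sum_{j\geq1}\omega^{1-2j}p_j$. Consider a horizontal line on which $|q|\geq c$, and truncate the series at $j=J$. The $p_j$ are integrable on this line. The functions $y_\pm=p^{-1/2}\exp(\pm i\int p\,dx)$ solve Eq. (7) up to an error in the potential whose $L^1$ norm is $O(\omega^{-2J})$.

If $s\leq1-\varepsilon$, we use the real line, where $p>0$. The Volterra equations for $u/y_+$ and $v/y_+$ have kernels of size $O(1/\omega)$. Hence $u$ and $v$ are multiples of $y_+$ up to relative errors $O(\omega^{-2J-1})$, and likewise for their derivatives. This gives $\mathcal B=O(\omega^{-2J-1})$ for every $J$.

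For $s$ near 1, let $\zeta=\operatorname{sgn}(x)\sqrt{1-b_c^2U}$. This function is analytic in a strip, and $\zeta_x>0$ on the real axis. The asymptotic forms of $U$ give $|\zeta_{xx}(x+iy)|\leq C\zeta_x(x)$ in the strip. For a small fixed $\delta>0$, we therefore have

$$\operatorname{Im}\zeta(x+iy)=y\,\zeta_x(x)[1+O(y)],\qquad |y|\leq\delta .$$

On the line $\operatorname{Im}x=\delta$, it follows that $\operatorname{Im}\zeta>0$ and $|\zeta|\geq c$. Since $q=1-s^2+s^2\zeta^2$, the function $q$ avoids $[0,\infty)$ on this line when $\varepsilon$ is small. Its only zeros in the strip are two points near $x=0$, counted with multiplicity.

Outside a small disc containing these zeros, choose the single-valued branch $k\approx s\zeta$. It is real on the real axis, tends to $\pm1$ at $\pm\infty$, and has $\operatorname{Im}k>0$ on the line $\operatorname{Im}x=\delta$. Thus $\operatorname{Im}\int p\,dx$ increases along the line, up to a bounded error. The Volterra kernels for $u/y_+$ (integrated from the right) and $v/y_-$ (integrated from the left) are again $O(1/\omega)$.

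Now $2\omega|\mathcal B|$ is the modulus of the Wronskian of $u$ and $v$. Normalizing $y_\pm$ at the two ends gives

$$\ln|\mathcal B|=\operatorname{Im}\int p\,dx+O(\omega^{-2J-1}),$$

where the path joins the two ends of the real axis and passes above the disc. Its real portions do not contribute. Subtracting the mirror path, we obtain

$$\mathcal N\equiv\frac{\ln|\mathcal B|^2}{2\pi}=\frac{i}{2\pi}\oint p\,dx+O(\omega^{-2J-1})\tag{13}$$

on a fixed counterclockwise circle. This proves Eq. (11).

The formal one-form $p\,dx$ is unchanged by the Liouville transformation to Eq. (8). In that coordinate, with $k=\sqrt{Y-s^2}$,

$$p=wk+\frac1w\Big[\frac{1/4-\Theta}{2k}+\frac12k^{-1/2}(k^{-1/2})_{zz}\Big]+\dots$$

Define $y$ by $Y=1+\beta^2y^2$ with $y\approx z$. Then $dz=(1-g_3y-a_2y^2+\dots)\,dy$. With $E=(s^2-1)/\beta^2$, we have $k=\beta(y-E/2y-E^2/8y^3-\dots)$ on the contour. Taking the residue gives

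$$N_0=\beta\Big(\frac E2-\frac{a_2E^2}{8}\Big)+O(E^3).$$

At $s=1$, an integration by parts replaces the last term in the bracket by $-k_z^2/8k^3$. Since $dy/dz=1+g_3y+(g_3^2+a_2)y^2+\dots$, the residue gives $N_1(1)=-a_0/2\beta$. Equation (12) follows. ∎

The second lemma controls the large multipoles and all derivatives.

**Lemma 2.** *For large $w$, we have $\Gamma_l\leq Ce^{-c\ell}$ whenever $s\geq1+\varepsilon$. For all $l$, each derivative of $\Gamma_l$ with respect to $(\omega,M,Q^2,\lambda)$ is bounded by $C(\omega+\ell)^C\,\Gamma_l$, with $C$ depending on the order of the derivative.*

*Proof.* Let $K=\omega+\ell$, and let $\mathcal G$ be the outgoing Green function of $-\partial_x^2+V-\omega^2$. For $\ell\leq\ell_0$, the Born series gives $|\mathcal G|\leq1/\omega$.

For $\ell>\ell_0$, let $\psi$ be either $\mathcal G(\cdot,x')$ or the scattering solution with unit incident amplitude. Away from $x'$, the function $\mathcal E=|\psi_x|^2+(\omega^2-V)|\psi|^2$ satisfies $\mathcal E_x=-V_x|\psi|^2$. It therefore decreases up to the peak of $V$ and increases afterwards. For the scattering solution, this gives $\mathcal E\leq\mathcal E_*\equiv4\omega^2$.

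For the Green function, put $S=\sup|\psi|$. The equation gives $\sup|\psi_x|\leq CKS$, so $\mathcal E$ jumps by at most $CKS$ at $x'$. By flux conservation, the two outgoing amplitudes obey $\omega(|A_+|^2+|A_-|^2)=\operatorname{Im}\mathcal G(x',x')\leq S$. Hence $\mathcal E\leq\mathcal E_*\equiv CKS$ in this case.

In both cases, $|\psi_x|\leq\sqrt{\mathcal E_*}$ where $V\leq\omega^2$, and $|\psi|\leq\sqrt{2\mathcal E_*}/\omega$ where $V\leq\omega^2/2$. The interval $V>\omega^2/2$ has length $O(K)$, so $|\psi|\leq CK\sqrt{\mathcal E_*}$ wherever $V\leq\omega^2$. In the remaining interval $|\psi|$ is convex, apart from a drop of at most 1 in its slope at $x'$. Therefore

$$\sup|\psi|\leq CK\big(\sqrt{\mathcal E_*}+1\big).$$

The scattering solution is thus $O(K^2)$, and $\mathcal G=O(K^3)$.

If $s\geq1+\varepsilon$, then $V-\omega^2\geq c\ell^2$ on a fixed interval around $x=0$. There $|\psi|_{xx}\geq c\ell^2|\psi|$, so the scattering solution and its derivative are exponentially small in $\ell$ at $x=0$. So is the flux $\omega\Gamma_l$.

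Finally, for a parameter derivative $\partial$, we have

$$\partial\ln\Gamma_l=-2\operatorname{Re}\int\partial V(x)\,\mathcal G(x,x)\,dx,\qquad \partial\mathcal G=-\mathcal G(\partial V)\mathcal G.$$

Iterating these identities proves the second claim for $(M,Q^2,\lambda)$. Scaling converts $\omega$ derivatives into these. ∎

### B. Greybody factor

We now determine both tails of each GBF. Let $R_l$ be the static radial solution with $R_l(r_+)=1$ and $P(r_+)=0$, which satisfies

$$\frac{dR_l}{dr}=\frac{P}{\Delta\sqrt W},\qquad \frac{dP}{dr}=\frac{l(l+1)R_l}{\sqrt W}.\tag{14}$$

Define $\alpha_l=\lim_{r\to\infty}R_l/r^l>0$.

**Theorem 1.** *Fix an admissible BH and a multipole $l$.*

*(i) As $\omega\to0$,*

$$\Gamma_0=4r_+^2\omega^2\,[1+\pi m\omega+o(\omega)],\qquad \Gamma_l=\frac{4r_+^2\,\omega^{2l+2}}{[(2l+1)!!\,\alpha_l]^2}\,[1+o(1)].\tag{15}$$

*For $l\geq1$, the coefficient $\alpha_l$ increases strictly with $b_0$ at fixed $M$ and $Q$.*

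*(ii) As $\omega\to\infty$,*

$$1-\Gamma_l=4\sin^2(\pi/d)\,e^{-4\pi m\omega}\,[1+o(1)].\tag{16}$$

*Here $d=4$ for a charged LQG BH, $d=5/2$ for a neutral one, $d=3$ for RN with $Q\neq0$, and $d=2$ for Schwarzschild.*

*(iii) Take two admissible BHs with the same $M$ and $Q$. The one with larger $b_0$ has the larger $\Gamma_0$ at both low and high frequencies. For every $l\geq1$, it has the smaller $\Gamma_l$ at low frequencies and the larger $\Gamma_l$ at high frequencies, so the two curves cross. For large $l$, a crossing occurs at $\omega b_c=\ell+O(1/\ell)$.*

*Proof.* (i) As $\omega\to0$, the solution $v$ tends to $rR_l/r_+$ locally in $C^1$. At infinity, $V-l(l+1)/x^2=O(x^{-3}\ln x)$, which has a finite first moment. Under this condition, the Volterra equation built on Riccati-Hankel functions shows that $(-i\omega)^lu/(2l-1)!!$ tends locally in $C^1$ to the static solution that behaves as $x^{-l}$ [17]. The Wronskian of the two limits has modulus $(2l+1)\alpha_l/r_+$. This gives the second formula in Eq. (15).

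The factor $1/\sqrt W$ increases strictly with $\lambda$. For $l\geq1$, Picard iteration of Eq. (14) then shows that $R_l$ and $P$ increase strictly with $\lambda$ at each $r>r_+$. Given two values of $\lambda$, choose a radius at which both ratios exceed some $\theta>1$. The system is linear with positive coefficients, so both ratios stay above $\theta$ from there on. Hence $\alpha_l$ increases strictly.

For $l=0$, we have $V=mx^{-3}[1+o(1)]$ at infinity. The function $|v_x|^2+\omega^2|v|^2$ runs from $2\omega^2$ to $\omega^2(4/\Gamma_0-2)$, and its derivative is $V(|v|^2)_x$. The part $\operatorname{Im}v$ contributes only $O(\omega^2)$ to this change. Put $\phi=r_+\operatorname{Re}v$ and use $\int V(r^2)_x\,dx=1$. Then

$$\frac{4r_+^2\omega^2}{\Gamma_0}=1+\int V\,(\phi^2-r^2)_x\,dx+O(\omega^2).$$

The region $x<1$ contributes $O(\omega^2)$. For $x>1$, the Volterra equation gives $|(\phi^2-r^2)_x|\leq C\min(\omega^2x^3,x)$. It also gives $\omega(\phi^2-r^2)_x\to\sin2\xi-2\xi$ at fixed $\xi=\omega x$. By dominated convergence, the integral equals

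$$m\omega\int_0^\infty\frac{\sin2\xi-2\xi}{\xi^3}\,d\xi+o(\omega)=-\pi m\omega+o(\omega).$$

(ii) We match to Bessel functions at $r=0$, following the idea of Motl and Neitzke [18]. Continue $x(r)$ to $\operatorname{Im}r>0$. There $\operatorname{Im}x$ is harmonic, has no critical points, and is bounded near each finite boundary point. Its boundary values are as follows:

- It vanishes on $(r_+,\infty)$ and equals $\pi/2\kappa$ on the adjacent interval inside $r_+$.
- It equals $\pi m$ on $(-\infty,r_-)$, because $dx/dr$ is real there and $x\simeq r+m\ln r+\text{const}$.
- For an LQG BH, it is strictly monotone on $(r_0',r_0)$, where $dx/dr$ is imaginary.
- For a charged LQG BH, it is constant on $(r_-,r_0')$. This constant differs from $\pi m$ because $dx/dr$ has a pole at $r_-$.

Near $r=0$, we have $x-x_0\propto r^d$ to leading order, with $\operatorname{Im}x_0=\pi m$ and $x-x_0<0$ for $r<0$. Thus level curves $\gamma_k$ on which $\operatorname{Im}x=\pi m$ leave the origin at the angles $\pi-k\pi/d$, for integers $1\leq k<d$.

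Each curve must end on the boundary or at infinity. By the maximum principle, none ends on $(-\infty,r_-]$, and no two share a finite endpoint. Near infinity the level set is a single arc, asymptotic to $\operatorname{Im}r=\pi m$ with $\operatorname{Re}r\to+\infty$.

If $d>2$, then $1/2\kappa>m$. The only available endpoints are then $\infty$, $r_+$ and, when $d=4$, one point of $[r_0',r_0]$. The curves do not cross, so $\gamma_1$ ends at infinity and $\gamma_2$ ends at $r_+$. If $d=2$, we take $\gamma_2$ to be the segment $(0,r_+)$, and $\gamma_1$ again ends at infinity.

Join $\gamma_2$ to $\gamma_1$ by the arc $|x-x_0|=1/\omega$. In the variable $\xi=\omega(x-x_0)$, this contour is the real line with a unit semicircular indentation below $\xi=0$. On it, $|V|\leq C|x-x_0|^{-2}$. Near $x_0$, the term $r_{xx}/r$ dominates $V$ and gives

$$V=\frac{\nu^2-1/4}{(x-x_0)^2}\,[1+o(1)],\qquad \nu=\frac12-\frac1d .$$

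Hence $V/\omega^2\to(\nu^2-1/4)/\xi^2$ in $L^1$ on the contour. Because $\operatorname{Im}\xi$ is bounded, the Jost coefficients converge to those of the limiting equation, which is solved by $\sqrt\xi\,H^{(1)}_\nu(\xi)$. The connection formula

$$H_\nu^{(1)}(e^{-i\pi}\xi)=2\cos(\pi\nu)H_\nu^{(1)}(\xi)+e^{-i\pi\nu}H_\nu^{(2)}(\xi)$$

then yields $|\mathcal Be^{-2i\omega x_0}|\to2\cos\pi\nu$. This is Eq. (16).

(iii) The orderings follow from (i) and (ii), since $m$ increases with $b_0$. Let $\beta$ and $\tilde\beta$ refer to the two BHs. By Eq. (12), their values of $\mathcal N$ differ by $(\ell-w)(1/\tilde\beta-1/\beta)+O(1/\ell)$ for $|\ell-w|\leq1$. This difference changes sign within $O(1/\ell)$ of $w=\ell$. ∎

For Schwarzschild, Eq. (16) has the known exponent $8\pi M\omega$ [11–13]. For an LQG BH, the exponent is independent of the charge and strictly smaller than $\omega/T_H=2\pi\omega/\kappa$. It is fixed by the point $r=0$, although the bounce removes this point from the spacetime. The same length $m$ sets the first correction to the low-frequency area law [19].

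### C. Absorption spectrum

We now state our main result. Let $\varphi(\tau)=\tau/[2\sinh(\tau/2)]$.

**Theorem 2.** *There are smooth functions $F_j(w;\chi,\lambda)$, of period 1 in $w$, such that for every $J$*

$$\frac{\sigma}{\sigma_{\rm gcs}}=1+\sum_{j=1}^J\frac{F_j(w)}{w^j}+O(w^{-J-1}).\tag{17}$$

*Each derivative of the remainder with respect to $(w,\chi,\lambda)$ is also $O(w^{-J-1})$. The first two coefficients are*

$$F_1=2\beta\sum_{k\geq1}(-1)^k\frac{\sin2\pi kw}{\sinh\pi k\beta},\tag{18}$$

$$F_2=\mu+2\sum_{k\geq1}(-1)^k\Big[a_0\varphi-a_2\varphi''+\beta^2\tau\Big(\frac\varphi\tau\Big)''\Big]_{\tau=2\pi k\beta}\cos2\pi kw.\tag{19}$$

*The mean value $\mu$ is linear in $\lambda$. Explicitly, $\mu=\mu_0+\lambda\mu_1$, where*

$$\mu_0=\frac{(1+\eta)^2(2-\eta)}{432\,\eta^2},\qquad \mu_1=\frac{(2+\chi)(1-3\mu_0)}{9}-\frac{\chi(1-\chi)}{36}-\frac{(1-\chi)^2(5-8\chi)}{54\,\eta}.\tag{20}$$

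*Proof.* Let $\rho(n)=\frac\pi2\operatorname{sech}^2\pi n$. Then

$$\frac1{1+e^{2\pi\mathcal N}}=\int_{\mathcal N}^\infty\rho\,dn,\qquad \int\rho(n)\,e^{i\tau n}dn=\varphi(\tau),\qquad \int n^2\rho\,dn=\frac1{12}.$$

By Lemmas 1 and 2, we may set $\Gamma_l=1$ for $\ell<w-w^{1/4}$ and $\Gamma_l=0$ for $\ell>w+w^{1/4}$. The total error is smaller than any power of $1/w$. In between, we truncate the series (11) at high order. The result is a smooth increasing function $\mathcal N(\ell)$ of a real variable.

The sum of $2\ell$ over the half-integers $0<\ell<y$ is $\lfloor y+\tfrac12\rfloor^2$. Exchanging sum and integral therefore gives, up to an arbitrarily high power of $1/w$,

$$\sum_l2\ell\,\Gamma_l=\int_{|\xi|\leq w^{1/4}}\rho\big(\mathcal N(w+\xi)\big)\,\mathcal N'(w+\xi)\,\big\lfloor w+\xi+\tfrac12\big\rfloor^2d\xi .\tag{21}$$

In this range, $\mathcal N=\xi/\beta+O(w^{-1/2})$, and $\mathcal N$ has an expansion in $1/w$ with coefficients polynomial in $\xi$. Hence $\rho(\mathcal N)\mathcal N'$ has an expansion in $1/w$ whose coefficients are smooth and whose coefficients and remainders decay exponentially in $\xi$. The floor function equals $w+\xi$ plus a bounded periodic function of $w+\xi$. Integrating term by term gives Eq. (17), with smooth periodic coefficients.

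To evaluate the coefficients, use $n=\mathcal N$ as the integration variable. Inverting Eq. (12) gives

$$y(n)=w+\beta n+\frac{(a_2-\beta^2)n^2+a_0}{2w}+O\Big(\frac{(1+|n|)^3}{w^2}\Big).$$

Insert this into the Fourier series

$$\big\lfloor y+\tfrac12\big\rfloor^2=y^2+\frac1{12}+\sum_{k\geq1}(-1)^k\Big[\frac{2y\sin2\pi ky}{\pi k}+\frac{\cos2\pi ky}{\pi^2k^2}\Big]$$

and integrate each mode against $\rho$. With $\tau=2\pi k\beta$, the $k$th bracket gives

$$\frac{2w\varphi}{\pi k}\sin2\pi kw+\Big[2a_0\varphi-2(a_2-\beta^2)\varphi''-\frac{4\beta^2\varphi'}{\tau}+\frac{4\beta^2\varphi}{\tau^2}\Big]\cos2\pi kw+O(1/w).$$

These are the terms displayed in Eqs. (18) and (19). The nonoscillating part is $w^2+\mu+O(1/w)$, with

$$\mu=a_0+\frac{a_2+1}{12}=\frac13-\Theta_c-\frac{g_4}{4}+\frac{g_3^2}{16}.$$

On inserting Eq. (6), the terms in $h_2^2$ cancel, and we find

$$\mu=\frac13-W_c\Big(\frac13-\mu_0\Big)-\lambda\Big[\frac{\chi f_c}{12}+f_c^2\Big(1-\frac{h_1}{4}\Big)\Big],\qquad \mu_0=f_c\Big(\frac{\chi}{4\eta}+\frac{h_1^2}{16}\Big).$$

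This is Eq. (20).

It remains to treat derivatives. By Lemma 2, each derivative of the remainder $\mathcal R_J$ is bounded by a power of $w$ that does not depend on $J$. On boxes of fixed size in $(w,\chi,\lambda)$, we have the interpolation inequality

$$\|\partial\mathcal R\|_\infty\leq C\big(\|\mathcal R\|_\infty^{1/2}\|\partial^2\mathcal R\|_\infty^{1/2}+\|\mathcal R\|_\infty\big).$$

Applying it repeatedly shows that any given derivative of $\mathcal R_{J'}$ is $O(w^{-J-1})$ once $J'$ is large enough. The explicit terms in $\mathcal R_J-\mathcal R_{J'}$ obey the same bound. ∎

The classical limit provides a check. For $\lambda=0$, the part of the first harmonic of $F_2$ proportional to $e^{-\pi\beta}$ is

$$-\frac{e^{-\pi\beta}}{9\eta^2}\Big[13-72\chi+123\chi^2-82\chi^3-\frac{\pi\beta}{3}\big(7-18\chi-39\chi^2+50\chi^3\big)\Big]\cos2\pi w,$$

in agreement with Eq. (3.16) of Ref. [8]. For $Q=0$, Eq. (20) reduces to

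$$\mu=\frac1{108}+\frac{10\lambda}{81}.\tag{22}$$

At $\lambda=0$, this reproduces the smooth contribution $\pi/(12\sqrt3M\omega)^2$ quoted in Ref. [8], read in units of $(2M)^2$.

For $0\leq\chi\leq1/4$, we have $\mu_0\leq1/32$. Bounding the terms of Eq. (20) separately gives

$$\mu_1\geq\frac29-\frac3{128}-\frac1{192}-\frac19=\frac{95}{1152}.\tag{23}$$

Therefore the level about which the ACS oscillates rises with $b_0$ at order $\omega^{-2}$, for every charge.

We can now prove the behavior reported in Ref. [3]. Let $H(\beta)=\max_wF_1$.

**Theorem 3.** *Given an upper bound on $b_0$, there is an integer $n_0$ such that the following holds for all LQG BHs within that bound.*

*(i) For each integer $n\geq n_0$, the ACS has exactly one peak $\sigma_n^+$ and one trough $\sigma_n^-$ in the interval $n\leq\omega b_c\leq n+1$. They satisfy*

$$\sigma_n^\pm=\sigma_{\rm gcs}\Big[1\pm\frac{H(\beta)}{n}+O(n^{-2})\Big].\tag{24}$$

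*At fixed $M$ and $Q$, the peak $\sigma_n^+$ increases strictly with $b_0$ and the trough $\sigma_n^-$ decreases strictly.*

*(ii) At fixed $M$, $b_0$ and $\omega$, we have $\partial\sigma/\partial Q^2<0$ whenever $\omega b_c\geq n_0$.*

*Proof.* Poisson summation of Eq. (18) gives

$$1+\frac12F_1'(w)=\frac{\pi}{2\beta}\sum_{k\in\mathbb Z}\operatorname{sech}^2\frac{\pi(w-k-1/2)}{\beta}>0.\tag{25}$$

This is an elliptic function with periods $1$ and $i\beta$ and one double pole per cell. Hence $F_1'$ has exactly two zeros per cell, counted with multiplicity. The real maximum and minimum of $F_1$ account for both, so both are simple. They are not at integers, because $F_1'$ is even and periodic. Since $F_1$ is odd, its minimum is $-H$.

By Theorem 2, $w\,\partial_w(\sigma/\sigma_{\rm gcs})=F_1'+O(1/w)$ in $C^1$. This proves the count of extrema and Eq. (24).

Next we show that $H'(\beta)<0$. The $k$th Fourier coefficient of $F_1$ depends on $\beta$ only through

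$$\varphi(2\pi k\beta)=\prod_{j\geq1}\Big(1+\frac{k^2\beta^2}{j^2}\Big)^{-1}.$$

The $j$th factor is the Fourier transform, at $2\pi k$, of the probability density $L_j(\xi)=(\pi j/\beta)e^{-2\pi j|\xi|/\beta}$. Logarithmic differentiation therefore gives

$$\beta\,\partial_\beta F_1=2\sum_{j\geq1}\big(L_j*F_1-F_1\big).\tag{26}$$

At the maximum of the nonconstant function $F_1$, every term on the right is negative. Hence $H'(\beta)<0$.

At an extremum, $\partial_w\sigma=0$, and $b_c$ does not depend on $\lambda$. Differentiating Eq. (17) then gives

$$\frac{\partial\sigma_n^\pm}{\partial\lambda}=\pm\sigma_{\rm gcs}\Big[\frac{H'(\beta)\,\partial_\lambda\beta}{n}+O(n^{-2})\Big].$$

The product $H'(\beta)\,\partial_\lambda\beta$ is positive, and it is bounded away from zero by compactness. This proves (i).

For (ii), we differentiate Eq. (17) at fixed $\omega$ and include the change of $w=\omega b_c$:

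$$\frac{\partial\sigma}{\partial Q^2}=2\pi b_c\frac{\partial b_c}{\partial Q^2}\Big[1+\frac12F_1'(w)\Big]+O(1/w).$$

The leading term is uniformly negative by Eq. (25). ∎

### D. Mimic setups

Reference [3] compared LQG and RN BHs of equal mass and charge. Their values of $\beta$ differ, so by Theorem 2 their ACSs differ at order $\omega^{-1}$. A better mimic is obtained by letting the RN parameters $\tilde M$ and $\tilde Q$ vary. We denote RN quantities by a tilde.

**Theorem 4.** *Fix an LQG BH. A nonextremal RN BH with $\sigma-\tilde\sigma=o(\omega^{-1})$ exists if and only if $\beta^2>1/2$. It is then unique up to the sign of its charge, and is determined by*

$$\tilde b_c=b_c,\qquad 1-2\tilde\chi=\beta^2.\tag{27}$$

*For this BH, $\omega^2(\sigma-\tilde\sigma)$ equals a periodic function plus $O(1/\omega)$. The mean of that function is*

$$\pi(\mu-\tilde\mu)\geq\frac{5\pi\lambda}{384}>0.\tag{28}$$

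*Consequently, no nonextremal RN BH reproduces the ACS of an LQG BH up to $o(\omega^{-2})$.*

*Proof.* By Theorem 2, agreement up to $o(\omega^{-1})$ is equivalent to $\tilde b_c=b_c$ and $\tilde F_1=F_1$. The first harmonic of $F_1$ has amplitude $2\beta/\sinh\pi\beta$, which is strictly monotone in $\beta$. Hence $\tilde F_1=F_1$ is equivalent to $\tilde\beta=\beta$.

For RN, $\tilde\beta^2=1-2\tilde\chi$ takes each value in $(1/2,1]$ for exactly one ratio $|\tilde Q|/\tilde M<1$. The condition on $b_c$ then fixes $\tilde M$. For this BH, Theorem 2 gives $\omega^2(\sigma-\tilde\sigma)=\pi(F_2-\tilde F_2)+O(1/\omega)$.

Regard $\mu_0$ as a function of $\eta$, so that $\tilde\mu=\mu_0(\beta^2)$. On $[1/2,1]$,

$$\Big|\frac{d\mu_0}{d\eta}\Big|=\frac{4\eta^{-3}+3\eta^{-2}+1}{432}\leq\frac5{48}.$$

Moreover, $0<\eta-\beta^2=\lambda\eta(2+\chi)/3\leq2\lambda/3$. Combining these bounds with Eq. (23), we obtain

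$$\mu-\tilde\mu\geq\lambda\Big(\frac{95}{1152}-\frac5{72}\Big)=\frac{5\lambda}{384}.\qquad∎$$

For a neutral LQG BH, $\beta^2=1-2\lambda/3$. The improved mimic then exists precisely when $b_0<2$, and it is charged:

$$\frac{|\tilde Q|}{\tilde M}=\frac{3\sqrt{3\lambda}}{3+2\lambda}.\tag{29}$$

It approaches extremality as $b_0\to2$.

## VI. Final remarks

We have studied analytically the absorption of massless scalar waves by the charged LQG BH, over its whole admissible parameter range. Our results are the following:

- The ACS has a high-frequency expansion to all orders, with periodic coefficients and a differentiable remainder. It is explicit through order $\omega^{-2}$, where the mean level grows linearly in $1-b_0^{-2}$.
- Beyond a threshold that depends only on an upper bound for $b_0$, every peak rises strictly and every trough deepens strictly with $b_0$. In the same range, the ACS decreases strictly with the charge.
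- An RN BH can match the ACS through order $\omega^{-1}$ exactly when $(b_c\Lambda)^2>1/2$. It can never match it through order $\omega^{-2}$. Both statements concern nonextremal RN BHs.
- The length $M(3-b_0^{-2})$ fixes both the low-frequency slope of the $s$ wave and the high-frequency decay of every reflection probability. GBFs with different $b_0$ cross for every $l\geq1$.

These statements are asymptotic in frequency. We have not computed the threshold $n_0$, so for the first few oscillations the evidence remains the numerical work of Ref. [3]. We have also not proved that $\Gamma_0$ increases with $b_0$ at intermediate frequencies, or that the crossing for $l\geq1$ is unique. Settling these points, and extending the expansion to other spins and to rotating LQG BHs, are natural next steps.
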